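\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\tC}{\widetilde C}

\numberwithin{equation}{section}

\begin{document}
\title{Arrangements of conics with many tacnodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t(k)$ be the maximal number of tacnodes of a union of $k$ smooth conics in the complex projective plane whose only singularities are nodes and tacnodes. In [G.~Megyesi, E.~Szab\'o, {\em On the tacnodes of configurations of conics in the projective plane}, Math. Ann. {\bf 305} (1996), 693--703] it is proved that $t(k)$ is subquadratic, and a lower bound of the form $k^{1+o(1)}$ is given. We show that $t(k)$ is not almost linear, by constructing arrangements with $(2^{-1/3}-o(1))\,k^{4/3}$ tacnodes. We also prove that over an algebraically closed field of odd characteristic the maximal number of tacnodes has order exactly $k^{3/2}$.
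\end{abstract}

\maketitle

\section{Introduction}
Two smooth conics can touch at two points, so a union of $k$ smooth conics whose only singularities are nodes and tacnodes has at most $k(k-1)$ tacnodes. Let $t(k)$ be the largest number that actually occurs in the complex projective plane. The problem of estimating $t(k)$ goes back to Hirzebruch (\cite{hi}) and to the study of the Chern numbers of branched covers of the plane.

Miyaoka's inequality (\cite{mi}) gives $t(k)\le \frac49k(k+3)$. Megyesi has shown that $t(5)=17$, that $t(6)=22$ and that equality never holds in Miyaoka's bound (\cite{me}). More recently Dimca, Janasz and Pokora have obtained the bound $t(k)\le\frac13k^2+3k$ for $k\ge 6$ (\cite{djp}). The behaviour for large $k$ is the subject of \cite{ms}, where Megyesi and Szab\'o prove:

\begin{thm}\label{known}
There are positive constants $A$, $B$, $C$ such that for all large $k$
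$$A\,k^{1+B/\log\log k}\le t(k)\le C\,k^{2-1/7633}.$$
\end{thm}

The upper bound can be lowered to $O(k^{3/2})$ by the theorem of Ellenberg, Solymosi and Zahl on tangencies of algebraic curves (\cite{esz}). As far as we know the lower bound has not been improved, and it leaves open whether $t(k)=O(k^{1+\epsilon})$ for every $\epsilon>0$.

Here we answer this question in the negative. We prove (Theorem \ref{main0}) that for every $k\ge 1$
$$2\left\lfloor (k/2)^{1/3}\right\rfloor^4\le t(k)<4k^{3/2}.$$
The arrangements giving the lower bound consist of concentric ellipses with rational equations, and all their tacnodes are real. We do not determine the order of growth of $t(k)$ over $\C$. We do determine it for the same problem over an algebraically closed field of odd characteristic, where it is $k^{3/2}$ (Theorem \ref{mainp}).

\smallskip
Both lower bounds come from one statement: $m$ points and $n$ lines with $I$ incidences can be turned into $m+n$ conics with exactly $2I$ tacnodes and no other singularities but nodes (Proposition \ref{incidences}). Turning incidences into tangencies is a familiar idea in combinatorial geometry, where it yields $k$ circles or parabolas with about $k^{4/3}$ tangent pairs (see \cite{lenses}, \cite{va}). Those examples are of no direct use for Hirzebruch's problem, because all the circles, or all the parabolas, pass through the same points at infinity, and there may be many other multiple points. We work instead with the conics $z^2=q(x,y)$. They are double covers of the plane sections of a quadric cone, and they have no base point. Their double contacts are governed by a quadratic form in three variables, and an inversion with respect to this form removes all the triple points while keeping all the double contacts.

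The upper bound is obtained by the method of \cite{esz} and \cite{za2}, and over $\C$ only the explicit constant is new. We give a full proof because in characteristic $p$ the theorem of \cite{esz} requires $k=O(p^2)$, whereas we need all $k$.

\smallskip
The paper is organized as follows. Section \ref{forms} translates the singularities of a union of concentric conics into conditions on binary quadratic forms. Section \ref{constr} contains the construction, and in Section \ref{examples} we apply it to configurations of points and lines. In Section \ref{upper} we show that every arrangement contains a conic with few tacnodes, and in Section \ref{growth} we put these results together.

\medskip
\noindent{\bf Notation and conventions:}
We work over an algebraically closed field $K$ of characteristic different from 2. A {\em tacnodal arrangement} is a finite set of distinct smooth conics of $\pp^2$ such that no three of them have a common point and any two of them have intersection multiplicity at most 2 at every point. The common points of multiplicity 1 are the {\em nodes}, and those of multiplicity 2 are the {\em tacnodes}. We write $t_K(k)$ for the maximal number of tacnodes of a tacnodal arrangement of $k$ conics, so that $t(k)=t_{\C}(k)$.

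A property holds for a {\em general} point of an affine space if it holds on a nonempty Zariski open subset. For $s\in\R$ we set $s^+:=\max\{s,0\}$.

\section{Concentric conics and binary quadratic forms}\label{forms}
Let $M$ be the vector space of binary quadratic forms
$$q=ax^2+2bxy+cy^2.$$
The discriminant $\de(q):=b^2-ac$ is a nondegenerate quadratic form on $M$, invariant under $SL_2(K)$. We denote by $\langle\ ,\ \rangle$ the symmetric bilinear form such that $\langle q,q\rangle=\de(q)$. If $\de(q)\ne 0$, then
$$C_q:=\{z^2=q(x,y)\}\subset\pp^2$$
is a smooth conic not containing $(0:0:1)$. The projection from this point is a double cover $C_q\to\pp^1$, branched on the zeros of $q$.

\begin{lem}\label{two}
Let $q,q'\in M$ have nonzero discriminants and no common zero in $\pp^1$. Then:
\begin{enumerate}
\item if $\de(q-q')\ne 0$, then $C_q$ and $C_{q'}$ meet transversally at four points;
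\item if $\de(q-q')=0$, then $C_q$ and $C_{q'}$ meet at two points, each with multiplicity 2.
\end{enumerate}
\end{lem}
\begin{proof}
The form $q-q'$ is nonzero, and the divisor cut out by $C_{q'}$ on $C_q$ is the pull back of its divisor of zeros under $C_q\to \pp^1$. By assumption no zero of $q-q'$ is a branch point of this cover. The form $q-q'$ has two simple zeros in the first case and one double zero in the second.
\end{proof}

Triple points are controlled by the symmetric polynomial
$$H(\alpha,\beta,\gamma):=(\gamma-\alpha-\beta)^2-4\alpha\beta .$$
For $q_1,q_2,q_3\in M$ we set $d_{ij}:=\de(q_i-q_j)$ and
$$h(q_1,q_2,q_3):=H(d_{23},d_{13},d_{12}).$$

\begin{lem}\label{three}
If $C_{q_1}$, $C_{q_2}$, $C_{q_3}$ have a common point, then $h(q_1,q_2,q_3)=0$.
\end{lem}
\begin{proof}
The forms $u:=q_1-q_3$ and $v:=q_2-q_3$ have a common zero in $\pp^1$. Using $SL_2(K)$ we may assume that it is $(1:0)$, so that $u=2bxy+cy^2$ and $v=2b'xy+c'y^2$. Then $d_{13}=b^2$, $d_{23}={b'}^2$ and $d_{12}=(b-b')^2$, hence $h(q_1,q_2,q_3)=(2bb')^2-4b^2{b'}^2=0$.
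\end{proof}

Given a finite subset $S\subset M$, we denote by $\Ga(S)$ the graph with vertex set $S$ in which two distinct forms $q$, $q'$ are joined by an edge if and only if $\de(q-q')=0$. We denote by $e(S)$ the number of edges of $\Ga(S)$.

\begin{prop}\label{translate}
Let $S\subset M$ be a finite set such that $h$ does not vanish on any triple of distinct elements of $S$. Then for general $q_0\in M$ the conics $C_{q_0+q}$, $q\in S$, form a tacnodal arrangement with exactly $2e(S)$ tacnodes.
\end{prop}
\begin{proof}
Let $Z\subset\pp^1$ be the finite set of the zeros of the forms $q-q'$, for distinct $q,q'\in S$. If $q_0$ is general, then for every $q\in S$ the form $q_0+q$ has nonzero discriminant and does not vanish at any point of $Z$. Hence no two of the forms $q_0+q$ have a common zero. Translation by $q_0$ does not change the differences of the forms, so the statement follows from Lemmas \ref{two} and \ref{three}.
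\end{proof}

\section{Conics with double contact: a general construction}\label{constr}
The assumption of Proposition \ref{translate} fails for the sets that we want to use. In this section we show that it can be replaced by a condition on the graph $\Ga(S)$ alone.

\smallskip
\noindent{\bf Set--up:} $S\subset M$ is a set of $k$ forms such that $\Ga(S)$ contains no triangle.

\begin{rem}\label{triangle}
This condition is necessary. If $q_1,q_2,q_3$ form a triangle, then $q_1-q_3$ and $q_2-q_3$ span a totally isotropic subspace of $M$, which has dimension 1. So they are multiples of the same square, and the three conics $C_{q_i}$ have a common point.
\end{rem}

\begin{constr}\label{construction}
Let $o\in M$ be such that $\de(q-o)\ne0$ for every $q\in S$, and consider the inversion with centre $o$:
$$\iota_o(q):=\frac{q-o}{\de(q-o)} .$$
It is injective on $S$, because $u\mapsto u/\de(u)$ is an involution of the set $\{\de\neq 0\}$. If $\de(u)\de(v)\ne 0$, then
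$$\de\Big(\frac u{\de(u)}-\frac v{\de(v)}\Big)=\frac{\de(u)+\de(v)-2\langle u,v\rangle}{\de(u)\de(v)}=\frac{\de(u-v)}{\de(u)\de(v)} .$$
Therefore for $q,q'\in S$ we have
\begin{equation}\label{inversion}
\de\big(\iota_o(q)-\iota_o(q')\big)=\frac{\de(q-q')}{\de(q-o)\,\de(q'-o)},
\end{equation}
and $\iota_o$ induces an isomorphism of graphs $\Ga(S)\cong\Ga(\iota_o(S))$. Given another form $q_0\in M$, we associate with $S$ the $k$ curves
$$z^2=q_0(x,y)+\iota_o(q)(x,y),\qquad q\in S.$$
\end{constr}

\begin{lem}\label{generic}
Let $q_1,q_2,q_3$ be distinct elements of $S$. Then for general $o\in M$
$$h\big(\iota_o(q_1),\iota_o(q_2),\iota_o(q_3)\big)\ne 0.$$
\end{lem}
\begin{proof}
Set $d_{ij}:=\de(q_i-q_j)$ as before, and regard $r_i:=\de(q_i-o)$ as a polynomial in $o$. The $r_i$ are irreducible, since $\de$ has rank 3. They are pairwise non proportional, since they have the same quadratic part and different linear parts. By (\ref{inversion}) we have
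$$h\big(\iota_o(q_1),\iota_o(q_2),\iota_o(q_3)\big)=\frac{H(d_{23}r_1,\,d_{13}r_2,\,d_{12}r_3)}{(r_1r_2r_3)^2}.$$
Assume by contradiction that the numerator is the zero polynomial, namely that
\begin{equation}\label{square}
(d_{12}r_3-d_{23}r_1-d_{13}r_2)^2=4d_{23}d_{13}\,r_1r_2 .
\end{equation}
Since $\Ga(S)$ has no triangle and $H$ is symmetric, we may assume that $d_{12}\ne 0$. The polynomial $r_1r_2$ is not a square, so (\ref{square}) gives $d_{23}d_{13}=0$, say $d_{23}=0$. Then (\ref{square}) becomes $d_{12}r_3=d_{13}r_2$, which is impossible because $r_3$ is not a multiple of $r_2$.
\end{proof}

\begin{thm}\label{structure}
Let $S$ be as in the set--up.
\begin{enumerate}
\item For suitable $o$ and $q_0$, Construction \ref{construction} gives a tacnodal arrangement of $k$ conics with exactly $2e(S)$ tacnodes.
\item If $K=\C$ and the forms of $S$ have rational coefficients, then the conics can be taken to be concentric ellipses with rational equations, and all the tacnodes to be real.
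\end{enumerate}
\end{thm}
\begin{proof}
The set $S$ contains finitely many triples. So by Lemma \ref{generic} the set $\iota_o(S)$ satisfies the assumption of Proposition \ref{translate} for general $o$. Since $e(\iota_o(S))=e(S)$, this proves (1).

In the situation of (2) we can choose $o$ rational. The real forms $q_0$ such that all the $q_0+\iota_o(q)$ are positive definite form a nonempty open subset of $\R^3$. Its rational points are Zariski dense in $M$, so we can choose $q_0$ among them. In the affine plane $z=1$ the conics are then ellipses centred at the origin. Each tacnode lies over the double zero of a real binary quadratic form, which is a real point $(x:y)$ of $\pp^1$. The forms $q_0+\iota_o(q)$ are positive at $(x,y)$, hence the tacnode is real.
\end{proof}

\section{Conics with double contact: examples}\label{examples}
We now need triangle free graphs $\Ga(S)$ with many edges. They are supplied by configurations of points and lines, by means of the substitution that turns lines into translates of a parabola (cf. \cite{va}).

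\begin{prop}\label{incidences}
Consider $m$ points and $n$ lines of $\pp^2$, and let $I$ be the number of pairs consisting of one of the points and one of the lines through it. Then there exists a tacnodal arrangement of $m+n$ conics with exactly $2I$ tacnodes.

If $K=\C$ and the points and the lines are defined over $\Q$, then the arrangement can be taken as in Theorem \ref{structure}, (2).
\end{prop}
\begin{proof}
Choose a line at infinity which is different from the given lines and contains none of the given points and no intersection point of two of the given lines. On it choose a point that lies neither on one of the given lines nor on a line joining two of the given points, and take it as the vertical direction. If the configuration is defined over $\Q$, then we make these choices over $\Q$. We obtain affine coordinates $\xi,\eta$ in which the points have distinct abscissae and the lines have equations $\eta=u\xi+v$ with distinct slopes $u$.

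To the point $P=(\xi,\eta)$ and to the line $L=\{\eta=u\xi+v\}$ we attach the forms
$$q_P:=2\xi\, xy+(2\eta-\xi^2)y^2,\qquad q_L:=x^2+2u\,xy+(u^2+2v)y^2 .$$
Let $S$ be the set of these $m+n$ distinct forms. With the obvious notation we have
$$\de(q_P-q_{P'})=(\xi-\xi')^2,\qquad \de(q_L-q_{L'})=(u-u')^2,$$
$$\de(q_L-q_P)=(u-\xi)^2-(u^2+2v-2\eta+\xi^2)=2(\eta-u\xi-v).$$
So $\Ga(S)$ is the incidence graph of the configuration. It is bipartite, hence it has no triangle, and $e(S)=I$. Now apply Theorem \ref{structure}.
\end{proof}

\begin{example}\label{grid}
Let $K=\C$ and let $a\ge 1$ be an integer. We use the grid of Elekes (\cite{el}), in a variant close to that of \cite{ap}. The points are the $a^3$ integral points $(\xi,\eta)$ with
$$0\le\xi\le a-1,\qquad 0\le\eta\le a^2-1 .$$
For every integer $u$ with $|u|\le a-1$ there are $a^2-|u|(a-1)$ integers $v$ such that both $v$ and $v+u(a-1)$ lie between $0$ and $a^2-1$. Each of the corresponding lines $\eta=u\xi+v$ contains exactly $a$ of the points. The number of these lines is
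$$(2a-1)a^2-a(a-1)^2=a^3+a^2-a\ge a^3 .$$
Keeping $a^3$ of them we get $I=a^4$. By Proposition \ref{incidences} there is a tacnodal arrangement of $2a^3$ concentric ellipses with $2a^4$ real tacnodes.
\end{example}

\begin{example}\label{finite}
Let $K$ have odd characteristic $p$, let $N$ be a power of $p$, and take all the points and all the lines of $\pp^2(\F_N)$. Proposition \ref{incidences} gives a tacnodal arrangement of
$$k_N:=2(N^2+N+1)$$
conics with $(N+1)k_N$ tacnodes. Since $(N+1)^2>k_N/2$, this number is greater than $k_N^{3/2}/\sqrt2$.
\end{example}

\begin{example}\label{circles}
Consider $k$ circles in $\R^2$, no three of which are tangent at the same point, and let $\tau$ be the number of internally tangent pairs. To the circle with centre $(\alpha,\beta)$ and radius $\rho$ we attach the form
$$(\rho+\alpha)x^2+2\beta xy+(\rho-\alpha)y^2 .$$
For two such forms we have
$$\de(q-q')=(\alpha-\alpha')^2+(\beta-\beta')^2-(\rho-\rho')^2,$$
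which vanishes if and only if the circles are internally tangent. By Remark \ref{triangle} the vertices of a triangle lie on an isotropic line of $M$, and so they would correspond to three circles tangent at the same point. Hence Theorem \ref{structure} applies and $t(k)\ge 2\tau$. In this description the inversions of Construction \ref{construction} are among the classical transformations of Lie's geometry of circles.
\end{example}

\section{Tacnodal arrangements: a conic with few tacnodes}\label{upper}
In this section $C_1,\dots,C_k$ is an arbitrary tacnodal arrangement, with $k\ge 1$. Our aim is the following:

\begin{prop}\label{few}
Let $a\ge 0$ be an integer such that $(a+1)^2\ge 2k$. Then one of the conics contains at most $4a$ tacnodes.
\end{prop}

As in \cite{esz} and \cite{za2}, we lift the conics to the space of contact elements, where the tacnodes become transversal crossings. Then we differentiate a polynomial that vanishes on the lifts, as in the solution of the joints problem (\cite{kss}, \cite{qu}).

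Choose homogeneous coordinates $(X:Y:T)$ such that no tacnode lies on $T=0$ and the tangent line at no tacnode contains $(0:1:0)$. Set $x:=X/T$ and $y:=Y/T$, and write the non vertical lines as $y=zx+w$. Let $F\subset\pp^2\times{\pp^2}^{\vee}$ be the variety of pairs formed by a point and a line through it. Let $H_1\subset F$ be the divisor where the point lies on $T=0$, and let $H_2\subset F$ be the divisor where the line contains $(0:1:0)$. The complement of $H_1\cup H_2$ is the affine space with coordinates $x,y,z$, on which $w=y-xz$.

For $r,s\ge 0$ we set
$$V_{r,s}:=H^0\big(F,\OO_F(rH_1+sH_2)\big)\subset K[x,y,z],$$
and we set $V_{r,s}:=0$ if $r<0$ or $s<0$. The variety $F$ is a divisor of type $(1,1)$, and line bundles on $\pp^2\times{\pp^2}^{\vee}$ have no $H^1$. Hence $V_{r,s}$ is spanned by the monomials $x^iy^jz^lw^m$ with $i+j\le r$ and $l+m\le s$, and
\begin{equation}\label{dimension}
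\dim V_{a,a}=\binom{a+2}2^2-\binom{a+1}2^2=(a+1)^3 .
\end{equation}

Let $\tC_i\subset F$ be the curve formed by the points of $C_i$ together with their tangent lines. It is isomorphic to $\pp^1$ and it is not contained in $H_1\cup H_2$. The coordinates of the tangent line are linear forms in the point, so $H_1\tC_i=H_2\tC_i=2$. Thus an element of $V_{r,s}$ restricts on $\tC_i$ to a section of a line bundle of degree $2(r+s)$. A tacnode of $C_i\cup C_j$ lifts to a point of $\tC_i\cap\tC_j$ outside $H_1\cup H_2$, which we call a {\em crossing}.

\begin{lem}\label{interpolation}
Assume that $(a+1)^2\ge 2k$ and that every conic contains at least $4a+1$ tacnodes. Then there is a nonzero $P\in V_{a,a}$ that vanishes on all the curves $\tC_i$.
\end{lem}
\begin{proof}
Let $m_i$, respectively $m_i'$, be the number of tacnodes at which $C_i$ meets a conic $C_j$ with $j<i$, respectively $j>i$. Let $W_i\subset V_{a,a}$ be the subspace of the elements that vanish on $\tC_1,\dots,\tC_i$, with $W_0=V_{a,a}$, and let $c$ be the codimension of $W_k$.

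The restriction to $\tC_i$ of an element of $W_{i-1}$ is a section of $\OO_{\pp^1}(4a)$ that vanishes at $m_i$ distinct points. Hence $\dim W_{i-1}/W_i\le(4a+1-m_i)^+$. Taking the conics also in the reverse order and adding the two estimates for $c$, we get
$$2c\le\sum_{i=1}^k\big((4a+1-m_i)^++(4a+1-m_i')^+\big).$$
Since $m_i+m_i'\ge 4a+1$, each term of the sum is at most $4a+1$. So $c<2k(a+1)\le(a+1)^3$, and $W_k\ne0$ by (\ref{dimension}).
\end{proof}

Next we consider the following derivations of $K[x,y,z]$:
$$D_1:=\frac{\partial}{\partial x}+z\frac{\partial}{\partial y},\qquad D_2:=\frac{\partial}{\partial z}.$$
They map $(x,y,z,w)$ to $(1,z,0,0)$ and to $(0,0,1,-x)$, respectively. Therefore
\begin{equation}\label{shift}
D_1V_{r,s}\subset V_{r-1,s+1},\qquad D_2V_{r,s}\subset V_{r+1,s-1}.
\end{equation}

\begin{lem}\label{derive}
If $P\in K[x,y,z]$ vanishes on all the curves $\tC_i$, then $D_1P$ and $D_2P$ vanish at all the crossings.
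\end{lem}
\begin{proof}
Let $(x_0,y_0,z_0)$ be a crossing of $\tC_i$ and $\tC_j$. The common tangent of $C_i$ and $C_j$ is not vertical, so $x-x_0$ is a local parameter on both conics. For $l=i,j$ we have on $\tC_l$
$$y=y_0+z_0(x-x_0)+c_l(x-x_0)^2+\cdots,\qquad z=\frac{dy}{dx},$$
and $c_i\ne c_j$ because the intersection multiplicity is 2. Differentiating the identity $P=0$ along $\tC_l$, we find that $D_1P+2c_lD_2P$ vanishes at the crossing for $l=i,j$. Since $2c_i\ne 2c_j$, the statement follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{few}]
Assume by contradiction that every conic contains at least $4a+1$ tacnodes. Let $\cP$ be the set of the nonzero polynomials that vanish on all the $\tC_i$ and belong to $V_{r,s}$ for some $r,s$ with $r+s=2a$. By Lemma \ref{interpolation} the set $\cP$ is not empty. Give $x$ and $z$ weight 1 and $y$ weight 2, and choose $P\in\cP$ of minimal weighted degree. Clearly $P$ is not constant.

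By (\ref{shift}), the polynomials $D_1P$ and $D_2P$ restrict on each $\tC_i$ to sections of line bundles of degree $4a$. By Lemma \ref{derive} these sections have at least $4a+1$ zeros, hence they vanish. So each of $D_1P$, $D_2P$ either is zero or belongs to $\cP$. Since $D_1$ and $D_2$ lower the weighted degree, we have $D_1P=D_2P=0$. As $[D_2,D_1]=\partial/\partial y$, all the partial derivatives of $P$ are zero.

In characteristic 0 this is a contradiction. In characteristic $p$ it gives $P=R^p$ for a polynomial $R$, which vanishes on all the $\tC_i$. The poles of $R$ along $H_1$ and $H_2$ are no worse than those of $P$. Hence $R\in\cP$, and this contradicts the choice of $P$.
\end{proof}

\begin{cor}\label{bound}
One has $t_K(k)<4k^{3/2}$ for every $k\ge 1$.
\end{cor}
\begin{proof}
For $k\le 9$ this follows from $t_K(k)\le k(k-1)$. For $k>9$ we apply Proposition \ref{few} with $a=\lceil\sqrt{2k}\,\rceil-1$ and remove the conic that it provides. This gives
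$$t_K(k)-t_K(k-1)<4\sqrt{2k}\le 6\sqrt{k-1}\le 4k^{3/2}-4(k-1)^{3/2},$$
and we conclude by induction.
\end{proof}

\section{The growth of the number of tacnodes}\label{growth}
We can now prove the results announced in the introduction.

\begin{thm}\label{main0}
Over the complex numbers one has, for every $k\ge 1$,
$$2\left\lfloor (k/2)^{1/3}\right\rfloor^4\le t(k)<4k^{3/2}.$$
In particular $\liminf_{k\to\infty} t(k)/k^{4/3}\ge 2^{-1/3}$. The lower bound is realized by $k$ concentric ellipses with rational equations, all of whose tacnodes are real.
\end{thm}
\begin{proof}
The upper bound is Corollary \ref{bound}. For the lower bound we may assume $k\ge 2$. Take the configuration of Example \ref{grid} with $a=\lfloor (k/2)^{1/3}\rfloor$, add $k-2a^3$ rational points lying on none of the lines, and apply Proposition \ref{incidences}.
\end{proof}

\begin{thm}\label{mainp}
Let $K$ be an algebraically closed field of odd characteristic $p$. Then for every $k\ge 2(p^2+p+1)$
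$$\frac{k^{3/2}}{\sqrt2\,p^3}<t_K(k)<4k^{3/2},$$
and $t_K(k)>k^{3/2}/\sqrt2$ for infinitely many $k$.
\end{thm}
\begin{proof}
The upper bound is again Corollary \ref{bound}, and the last statement is Example \ref{finite}. Let $N$ be the largest power of $p$ such that $k_N\le k$. Then $k<k_{pN}<p^2k_N$. Add to the configuration of Example \ref{finite} $k-k_N$ points lying on none of the lines. Proposition \ref{incidences} gives
$$t_K(k)>\frac{k_N^{3/2}}{\sqrt2}>\frac{k^{3/2}}{\sqrt2\,p^3}.$$
\end{proof}

\begin{rem}
Over $\C$ the gap between the exponents $4/3$ and $3/2$ remains open. By the complex Szemer\'edi--Trotter theorem (\cite{to}, \cite{za1}), $m$ points and $n$ lines have $O((mn)^{2/3}+m+n)$ incidences, so $4/3$ is the best exponent that Proposition \ref{incidences} can give. On the other hand, by Theorem \ref{mainp} the exponent $3/2$ cannot be lowered by any argument that is valid in some odd characteristic. By Example \ref{circles}, a smaller exponent for conics would also give a smaller exponent for the internal tangencies of circles.
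\end{rem}

\end{document}
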